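\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xh}{\widehat{X}_{W_a}}

\title{The Shi variety via orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapelier-Laget identified an irreducible affine Weyl group with the set of integral points of its Shi variety, and counted the irreducible components of this variety. His proof relies on Shi's characterization of alcoves. We give a short proof, uniform in the type, which does not assume this characterization. The alcove attached to an integral point is found by one orthogonal projection, and the verification uses only that root strings are unbroken. Shi's characterization is obtained on the way.
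\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An element of an affine Weyl group $W_a$ can be seen as an alcove, and an alcove can be located by one integer for each positive root. These coordinates come from the work of J.-Y.~Shi on Kazhdan--Lusztig cells. In 1987 he described by inequalities the tuples that occur \cite{Shi87}, and in 1999 he gave a lighter system with the same integral solutions \cite{Shi99}.

Starting from these results, N.~Chapelier-Laget \cite{CL} replaced the inequalities by the equations of a variety $\Xh$, the \emph{Shi variety}. The purpose of this article is to give a simpler proof of his main theorem \cite[Theorems 1.1 and 4.3]{CL}. Its precise statement is Theorem \ref{main} below. In short:

\begin{theorem}\label{intro}
Shi's coordinates give a bijection $W_a\simeq\Xh(\Z)$. The variety $\Xh$ has $n!\,c_1\cdots c_n$ irreducible components, where $c_1,\dots,c_n$ are the coefficients of the highest root.
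\end{theorem}

\subsection{Notations and setup}
Throughout, $\Phi$ is a reduced irreducible crystallographic root system spanning a Euclidean space $V$, with Weyl group $W$, simple roots $\alpha_1,\dots,\alpha_n$ and positive roots $\Phi^+$. The coroots $\alpha^\vee=2\alpha/(\alpha,\alpha)$ form the dual root system $\Phi^\vee$, whose simple roots are the $\alpha_i^\vee$. We put $m=|\Phi^+|$ and index the coordinates of $\R^m$ by $\Phi^+$. We embed $V$ in $\R^m$ by the linear map
$$
L(x):=\big((x,\alpha^\vee)\big)_{\alpha\in\Phi^+}.
$$

\subsection{Idea of the proof}
The difficulty in Theorem \ref{intro} is surjectivity. Given $k\in\Z^m$ satisfying Shi's inequalities, one has to show that the open cube $k+(0,1)^m$ meets the subspace $L(V)$. We take the point of $L(V)$ closest to the centre of the cube, and we show that it lies in the cube. If the error were at least $\frac12$ at some coroot $b$, it would be nondecreasing along all root strings of direction $b$. It would then have positive inner product with $L(b)$, whereas it is orthogonal to $L(V)$.

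\subsection{Connection with earlier work}
In \cite{CL}, surjectivity is imported from \cite[Theorem 5.2]{Shi87} and \cite[Theorem 1.1]{Shi99}, whose statements we take from \cite{CL}. The equations are then built by induction on the height, and the components are counted with two quoted formulas involving $|W|$.

Another way to recognize alcoves is the theorem that finite biclosed sets of roots are inversion sets \cite[Lemma 4.1]{Dyer}. This route requires translating the inequalities into closure conditions on affine roots, followed by an induction that removes one simple reflection at a time. In type $A$, Billey, Chau and Liu \cite{BCL} recently deduced a triangle criterion, closely related to Shi's, from a criterion of this kind due to Papi \cite{Papi}.

Here the existence of the alcove follows from the sign of one finite sum. We need no affine roots, no induction on length or height, no rule for the change of coordinates under $W_a$, and no classification. Beyond the basic properties of root systems, the proof of Theorem \ref{main} quotes only the three textbook facts of Section \ref{facts}.

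Several ingredients are not new. Summing along root strings is a classical device for finite root systems. In type $A$, our projection is the usual least squares ranking from pairwise comparisons (see \cite{JLYY}), and Bj\"orner and Brenti \cite{BB} already recover an affine permutation from sums of weights in its inversion graph. We do not know of an earlier use of this projection to prove Shi's characterization. The volume computation of Section \ref{para} is the classical one behind Weyl's formula for $|W|$ (see \cite[4.9]{Hum} and \cite[Section 4]{LP}). The description of the equations by translations in Section \ref{variety} is implicit in \cite{CL} and is also used in \cite{DZ}.

\medskip
\noindent\textbf{The plan of this work.}
Section \ref{background} contains the background and the count of alcoves in the fundamental parallelepiped. Section \ref{projection} proves the projection theorem. Section \ref{variety} defines the Shi variety and deduces the main theorem. It ends with a complement, not used elsewhere, showing that both of Shi's systems define the same variety.

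\section{Affine Weyl groups and Shi's coordinates}\label{background}

\subsection{Roots and affine Weyl groups}\label{facts}
For $b\in V\setminus\{0\}$, let $s_b$ be the orthogonal reflection in $b^\perp$. With the conventions of \cite{CL}, the group $W_a$ is generated by the orthogonal reflections in the hyperplanes
$$
\{x\in V\mid (x,\alpha^\vee)=j\},\qquad \alpha\in\Phi^+,\ j\in\Z .
$$
These form an arrangement $\mathcal H$, whose regions are the \emph{alcoves}. We use the following facts.

\begin{itemize}
\item[(F1)] If $a,b$ are non-proportional roots of a root system, the integers $j$ such that $a+jb$ is a root form an interval \cite[Ch.~VI, \S1, Prop.~9]{Bou}.
\item[(F2)] One has $W_a=\Z\Phi\rtimes W$, and this group acts simply transitively on the alcoves \cite[4.2 and 4.5]{Hum}.
\item[(F3)] There is a root $\widetilde\alpha=\sum_i c_i\alpha_i$, the \emph{highest root}, such that every root $\sum_i p_i\alpha_i$ has $p_i\le c_i$ for all $i$ \cite[Ch.~VI, \S1, Prop.~25]{Bou}.
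\end{itemize}

\subsection{Shi parameterization}\label{param}
For $k\in\R^m$ put
$$
A(k):=\{x\in V\mid k_\alpha<(x,\alpha^\vee)<k_\alpha+1\text{ for all }\alpha\in\Phi^+\}.
$$
The sets $A(k)$ with $k\in\Z^m$ are open, convex and disjoint, and their union is the complement of the hyperplanes. So the nonempty ones are the alcoves. Let $A_e:=A(0)$ be the fundamental alcove and $A_w:=wA_e$. Define $\iota(w)=(k(w,\alpha))_{\alpha\in\Phi^+}\in\Z^m$ by $A_w=A(\iota(w))$, that is,
$$
k(w,\alpha)=\lfloor (x,\alpha^\vee)\rfloor\qquad\text{for any }x\in A_w.
$$
By (F2), $\iota$ is a bijection from $W_a$ onto $\{k\in\Z^m\mid A(k)\ne\emptyset\}$.

\emph{Shi's inequalities} for a vector $k\in\R^m$ are
\begin{equation}\label{S}\tag{S}
0\le k_\gamma-k_\alpha-k_\beta\le 1
\qquad(\alpha,\beta,\gamma\in\Phi^+,\ \gamma^\vee=\alpha^\vee+\beta^\vee).
\end{equation}
Adding an element of $L(V)$ to $k$ does not change the middle term. Hence the set of solutions of \eqref{S} is stable under translation by $L(V)$.

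\subsection{Fundamental parallelepiped $P_{\mathcal H}$}\label{para}
We set
$$
P_{\mathcal H}:=\{x\in V\mid 0<(x,\alpha_i^\vee)<1\text{ for }i=1,\dots,n\}.
$$
An alcove $A_w$ lies in $P_{\mathcal H}$ if all the $k(w,\alpha_i)$ vanish, and is disjoint from it otherwise.

\begin{lemma}\label{count}
The number of alcoves contained in $P_{\mathcal H}$ is $n!\,c_1\cdots c_n$.
\end{lemma}

\begin{proof}
Measure volumes in the coordinates $(x,\alpha_i^\vee)$, so that $P_{\mathcal H}$ has volume $1$. By (F2) all alcoves have the same volume $v(\Phi)$, and the number we want is $1/v(\Phi)$. Again by (F2), $\bigcup_{w\in W}A_w$ is a fundamental domain for $\Z\Phi$, up to a null set. Thus
$$
|W|\,v(\Phi)=\big|\det\big((\alpha_j,\alpha_i^\vee)\big)_{i,j}\big|.
$$
Replacing $\Phi$ by $\Phi^\vee$ preserves $W$ and transposes the matrix, so $v(\Phi)=v(\Phi^\vee)$. For $\Phi^\vee$ the coordinates are $t_i=(x,\alpha_i)$, and by (F3) the fundamental alcove is the simplex given by $t_i>0$ and $\sum_i c_it_i<1$. Its volume is $1/(n!\,c_1\cdots c_n)$.
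\end{proof}

\section{The orthogonal projection}\label{projection}

The goal of this section is to produce a point of $A(k)$ from a solution $k$ of \eqref{S}. The vector $k$ need not be integral. We give $\R^m$ its standard inner product.

\begin{theorem}\label{proj}
Let $k\in\R^m$ satisfy \eqref{S}, and let $L(x)$ be the orthogonal projection of $k+(\frac12,\dots,\frac12)$ onto $L(V)$. Then $x\in A(k)$.
\end{theorem}

\begin{proof}
Record the error as an odd function $g:\Phi^\vee\to\R$, by setting
$$
g(\pm\alpha^\vee):=\pm\big(k_\alpha+\tfrac12-(x,\alpha^\vee)\big)\qquad(\alpha\in\Phi^+).
$$
We must prove $|g|<\frac12$. As $g$ is odd, it is enough to prove $g<\frac12$. The error is orthogonal to $L(V)$, so
\begin{equation}\label{orth}
\sum_{a\in\Phi^\vee}g(a)\,(a,b)=0\qquad\text{for all }b\in V.
\end{equation}
Moreover
\begin{equation}\label{triple}
|g(a)+g(b)+g(c)|\le\tfrac12\qquad\text{if }a,b,c\in\Phi^\vee\text{ and }a+b+c=0.
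\end{equation}
Indeed, after permuting $a,b,c$ and possibly changing all three signs, we have $(a,b,c)=(\alpha^\vee,\beta^\vee,-\gamma^\vee)$ with $\alpha,\beta,\gamma\in\Phi^+$. The sum is then $\frac12-(k_\gamma-k_\alpha-k_\beta)$, and \eqref{S} applies.

Suppose that $g(b)\ge\frac12$ for some $b\in\Phi^\vee$. Whenever $a$ and $a+b$ are coroots, \eqref{triple} gives
$$
g(a+b)\ \ge\ g(a)+g(b)-\tfrac12\ \ge\ g(a).
$$
For a coroot $a\neq\pm b$, we have $a=s_b(a)+jb$, where the integer $j$ has the sign of $(a,b)$. By (F1) we can go from $s_b(a)$ to $a$ inside $\Phi^\vee$ in $|j|$ steps, all equal to $b$ if $j>0$ and to $-b$ if $j<0$. Therefore
$$
\big(g(a)-g(s_b(a))\big)\,(a,b)\ \ge\ 0 .
$$
For $a=\pm b$ the same expression equals $2g(b)(b,b)>0$. Sum over all $a$. Since $s_b$ permutes $\Phi^\vee$ and $(s_b(a),b)=-(a,b)$, we get
$$
0<\sum_{a\in\Phi^\vee}\big(g(a)-g(s_b(a))\big)\,(a,b)=2\sum_{a\in\Phi^\vee}g(a)\,(a,b),
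$$
which contradicts \eqref{orth}.
\end{proof}

\begin{corollary}[Shi's characterization]\label{shi}
The map $\iota$ is a bijection from $W_a$ onto the set of integral solutions of \eqref{S}.
\end{corollary}

\begin{proof}
Each $\iota(w)$ satisfies \eqref{S}, because $\lfloor s+t\rfloor-\lfloor s\rfloor-\lfloor t\rfloor\in\{0,1\}$ for all $s,t\in\R$. Conversely, $A(k)\ne\emptyset$ for every solution $k$, by Theorem \ref{proj}. We conclude by Section \ref{param}.
\end{proof}

\section{The Shi variety and its integral points}\label{variety}

\subsection{Definition of the Shi variety}\label{defvar}
For $\alpha\in\Phi^+$ write $\alpha^\vee=\sum_i p_{\alpha,i}\,\alpha_i^\vee$, with nonnegative integers $p_{\alpha,i}$, and put
$$
h(\alpha^\vee):=\sum_i p_{\alpha,i},\qquad P_\alpha:=\sum_i p_{\alpha,i}\,X_{\alpha_i}.
$$
These are the linear forms of \cite{CL}, which are defined there by the rules $P_{\alpha_i}=X_{\alpha_i}$ and $P_\gamma=P_\alpha+P_\beta$ for $\gamma^\vee=\alpha^\vee+\beta^\vee$.

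\begin{definition}[\cite{CL}]\label{def}
A vector $\lambda\in\Z^m$ is \emph{admissible} if $0\le\lambda_\alpha<h(\alpha^\vee)$ for all $\alpha\in\Phi^+$. It is \emph{admitted} if in addition it satisfies \eqref{S}. For $\lambda$ admissible let
$$
X_{W_a}[\lambda]:=\{y\in\R^m\mid y_\alpha=P_\alpha(y)+\lambda_\alpha\text{ for all }\alpha\in\Phi^+\}.
$$
The union of all these sets is the variety $X_{W_a}$ cut out by the polynomials $\prod_{0\le j<h(\alpha^\vee)}(P_\alpha+j-X_\alpha)$, $\alpha\in\Phi^+$. The \emph{Shi variety} is its subvariety
$$
\Xh:=\bigcup_{\lambda\text{ admitted}}X_{W_a}[\lambda].
$$
We write $\Xh(\Z):=\Xh\cap\Z^m$.
\end{definition}

Let $\omega_1,\dots,\omega_n$ be the basis of $V$ dual to the $\alpha_i^\vee$, and consider the linear map
$$
\Lambda(y):=\big(y_\alpha-P_\alpha(y)\big)_{\alpha\in\Phi^+}=y-L\Big(\sum_i y_{\alpha_i}\omega_i\Big).
$$
Its kernel is $L(V)$. It fixes every vector whose simple coordinates $y_{\alpha_i}$ vanish, in particular every admissible vector. Hence
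$$
X_{W_a}[\lambda]=\Lambda^{-1}(\lambda)=\lambda+L(V).
$$

\subsection{Integral points and components of $\Xh$}

\begin{theorem}\label{main}
1) The map $\iota:w\mapsto(k(w,\alpha))_{\alpha\in\Phi^+}$ is a bijection from $W_a$ onto $\Xh(\Z)$.

2) The irreducible components of $\Xh$ are the $X_{W_a}[\lambda]$ with $\lambda$ admitted. They are pairwise disjoint affine subspaces of dimension $n$, and there are $n!\,c_1\cdots c_n$ of them.
\end{theorem}

\begin{proof}
1) A point of $\Xh$ differs from an admitted vector by an element of $L(V)$, so it satisfies \eqref{S}. If it is integral, it equals $\iota(w)$ for a unique $w$, by Corollary \ref{shi}.

Conversely let $k=\iota(w)$ and $\lambda=\Lambda(k)$. As $k$ satisfies \eqref{S}, so does $\lambda$. Take $x\in A_w$ and put $z=x-\sum_i k_{\alpha_i}\omega_i$. Then $z\in P_{\mathcal H}$, so $0<(z,\alpha^\vee)<h(\alpha^\vee)$ for all $\alpha\in\Phi^+$. Since $P_\alpha(k)$ is an integer,
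$$
\lambda_\alpha=\lfloor(x,\alpha^\vee)\rfloor-P_\alpha(k)=\lfloor(z,\alpha^\vee)\rfloor .
$$
Thus $\lambda$ is admissible, hence admitted, and $k\in\Xh(\Z)$.

2) The $X_{W_a}[\lambda]$ are translates of $L(V)$, so they are Zariski closed, irreducible and of dimension $n$. They are finite in number, and disjoint because they are distinct fibres of $\Lambda$. So those with $\lambda$ admitted are the irreducible components of $\Xh$.

The admitted vectors are exactly the points of $\Xh(\Z)$ whose simple coordinates vanish, since $\Lambda$ fixes such points. By 1) they correspond to the alcoves contained in $P_{\mathcal H}$, and Lemma \ref{count} gives their number.
\end{proof}

\begin{example}
In type $B_2$, let $\alpha$ be the short simple root and $\beta$ the long one, and order $\Phi^+$ as $(\alpha,\beta,\alpha+\beta,2\alpha+\beta)$. Then $L(V)$ consists of the vectors $(s,t,s+2t,s+t)$. The table lists the $2!\cdot2\cdot1=4$ admitted vectors $k$ with the projections given by Theorem \ref{proj}. Rounding down the second row gives back the first.
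$$
\begin{array}{c|cccc}
k&(0,0,0,0)&(0,0,1,0)&(0,0,1,1)&(0,0,2,1)\\[2pt]
L(x)&\frac16(2,1,4,3)&\frac16(2,3,8,5)&\frac16(4,3,10,7)&\frac16(4,5,14,9)
\end{array}
$$
\end{example}

\subsection{Admitted vectors and Shi's first system}
In \cite{CL}, admitted vectors may be defined either with \eqref{S} or with the system of \cite{Shi87}. We check directly that the choice does not matter, so that neither reading of Theorem \ref{main} depends on Shi's papers.

We use here that $\Phi$ has at most two root lengths, and that the ratio of their squares is then $2$ or $3$ \cite[Ch.~VI, \S1, no.~4]{Bou}. Scale the shortest roots to have length $1$. The first system asks that, for $\alpha,\beta$ and $\gamma=\alpha+\beta$ in $\Phi^+$,
\begin{equation}\label{Sp}\tag{S$'$}
1\le\|\gamma\|^2(k_\gamma+1)-\|\alpha\|^2k_\alpha-\|\beta\|^2k_\beta\le 2\sigma_{\alpha,\beta}-1,
\end{equation}
where $2\sigma_{\alpha,\beta}:=\|\alpha\|^2+\|\beta\|^2+\|\alpha+\beta\|^2$.

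\begin{proposition}
The systems \eqref{S} and \eqref{Sp} have the same integral solutions.
\end{proposition}

\begin{proof}
Let $k\in\Z^m$. Define odd functions $f,F$ on $\Phi$ by $f(\alpha)=k_\alpha+\frac12$ and $F(\alpha)=\|\alpha\|^2f(\alpha)$ for $\alpha\in\Phi^+$. Subtracting $\sigma_{\alpha,\beta}$ turns \eqref{Sp} into
\begin{equation}\label{sym}
|F(\alpha+\beta)-F(\alpha)-F(\beta)|\le\sigma_{\alpha,\beta}-1 .
\end{equation}
As with \eqref{triple}, if this holds for positive roots, it holds for all $\alpha,\beta\in\Phi$ with $\alpha+\beta\in\Phi$.

Assume \eqref{S}, and take $x\in A(k)$ by Theorem \ref{proj}. Then $|F(\alpha)-2(x,\alpha)|<\frac12\|\alpha\|^2$ for all $\alpha$, so the left side of \eqref{sym} is less than $\sigma_{\alpha,\beta}$. The middle term of \eqref{Sp} is thus an integer strictly between the integers $0$ and $2\sigma_{\alpha,\beta}$, and \eqref{Sp} holds.

Assume \eqref{Sp}, and let $\alpha,\beta,\gamma\in\Phi$ satisfy $\alpha^\vee+\beta^\vee+\gamma^\vee=0$. To obtain \eqref{S} we must show that $d:=f(\alpha)+f(\beta)+f(\gamma)$ satisfies $|d|\le\frac12$. Since $d\in\frac12+\Z$, it suffices to show $|d|<\frac32$. We may suppose $\|\alpha\|=\|\gamma\|$. Then $-\gamma=\alpha+r\beta$, where
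$$
r=\frac{\|\alpha\|^2}{\|\beta\|^2}=\frac{\|\alpha^\vee+\gamma^\vee\|^2}{\|\alpha^\vee\|^2}=2+(\alpha,\gamma^\vee)
$$
is a positive integer. By (F1), $\alpha+j\beta$ is a root for $0\le j\le r$. Adding \eqref{sym} along this string gives
$$
\|\alpha\|^2|d|=|F(-\gamma)-F(\alpha)-rF(\beta)|\le\sum_{j=0}^{r-1}(\sigma_{\alpha+j\beta,\beta}-1)=\tfrac32\|\alpha\|^2-1 .
$$
The last equality is clear if $r=1$. If $r>1$, then $\|\beta\|=1$ and $\|\alpha\|^2=r$. The $r-1$ inner roots of the string have length $1$, by strict convexity of $\|\cdot\|^2$, so the sum is $\frac12\big(r+2r+2(r-1)\big)-r=\frac32r-1$. In both cases $|d|<\frac32$.
\end{proof}

\end{document}
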